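# A short proof of the universality theorem for 4-polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a self-contained proof of Richter-Gebert's theorem that every primary semialgebraic set over ℤ is stably equivalent to the realization space of a 4-polytope whose face lattice is computable in polynomial time. The polytope is the convex hull of two polygons that share a vertex, together with one point for each occurrence of a variable in an equation. The proof uses only linear algebra and polarity.

## 1. Introduction

### Previous results

A *primary semialgebraic set* over ℤ is the set of real solutions of finitely many polynomial equations and strict inequalities with integer coefficients.

The *realization space* $\mathcal R(X)$ of a 4-polytope $X$ consists of all labelled polytopes combinatorially equivalent to $X$ in which a chosen basis is placed at $0,e_1,\dots,e_4$. A *basis* is a list of five vertices that are affinely independent in every realization. Changing the basis amounts to a rational change of coordinates.

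Mnëv [4] proved that realization spaces of polytopes are universal when the dimension is unbounded. Richter-Gebert [6] proved this in dimension 4, as announced with Ziegler in [7]. His proof starts from Shor's normal form [8], in which the variables are totally ordered. It builds several families of polytopes by Lawrence extensions, glues them by connected sums into addition and multiplication polytopes, and then glues those together.

Günzel [2] gave a different proof, based on a polytopal version of the von Staudt constructions. Both [2] and [6] also prove a version for partitions, which we do not treat. Verkama [9] repaired a flaw in the definition of stable equivalence, observed by Boege, and checked that Richter-Gebert's proof survives the repair. These are the simplest proofs I know of.

### The theorem

**Theorem.** *There is a polynomial-time algorithm that, given a defining system of a primary semialgebraic set $V$ over ℤ, computes a finite lattice $\mathcal L$ with the following properties.*

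- *If $V\ne\emptyset$, then $\mathcal L$ is the face lattice of a 4-polytope whose realization space is stably equivalent, and homotopy equivalent, to $V$.*
- *If $V=\emptyset$, then $\mathcal L$ is not the face lattice of a 4-polytope.*

This is the Main Theorem of [7], with the empty case made explicit. In our construction the number of vertices is linear in the input length, and all but four facets have at most five vertices.

### What is new

The new contribution is the proof. It uses neither Mnëv's theorem nor Shor's normal form, because the variables need not be ordered. It uses no Lawrence extensions, connected sums or cross-ratios. The facets are written down in one explicit list, and all the arithmetic comes from one linear dependence among three vectors in the plane.

The idea is easiest to see in the polar. The vertices of a product of two polygons form a grid. We give four rows to each equation and four columns to each variable. Where a variable meets an equation containing it, we cut the product by a hyperplane through five vertices. Five points on a hyperplane in $\mathbb R^4$ satisfy one condition, and this condition copies a number from one polygon to the other. Every row meets every column, so no wiring is needed.

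Storing numbers in the shapes of 2-faces is Richter-Gebert's idea. Splitting polynomials into elementary operations follows Mnëv and Shor. Two polygons joined at a vertex form a subdirect sum in the sense of McMullen [3]. Adding points on prescribed facet hyperplanes is a classical beneath–beyond operation [1, §5.2]; compare the pseudo-stacking of [5].

### Stable equivalence

We use the definition in [7]. A *rational equivalence* is a homeomorphism given in both directions by rational functions. Ours all have rational coefficients and nowhere vanishing denominators.

A *stable projection* is a surjective coordinate projection $W\to U$ whose fibres are defined by finitely many homogeneous linear equations and strict inequalities. Their coefficients must be integer polynomials in the point of $U$. *Stable equivalence* is the equivalence relation generated by these two operations.

The flaw mentioned above is that equations in the fibres can change the homotopy type. We never use such equations. Call $W$ an *open extension* of $U$ if

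$$W=\{(x,y)\in U\times\mathbb R^k:\ \varphi_1(x,y)>0,\dots,\varphi_r(x,y)>0\},$$

every fibre is nonempty, and each $\varphi_i$ is affine in $y$. The coefficients of $\varphi_i$ must be rational functions of $x$ over ℚ whose denominators do not vanish on $U$.

**Lemma 1.** *An open extension $W$ of $U$ is stably equivalent and homotopy equivalent to $U$.*

*Proof.* After multiplying by squares of denominators, the coefficients are integer polynomials. The map $(x,y,t)\mapsto(x,ty,t)$ is a rational equivalence from $W\times\mathbb R_{>0}$ to
$$\{(x,y,t):\ x\in U,\ t>0,\ t\,\varphi_i(x,y/t)>0\text{ for all }i\}.$$
The first set projects stably to $W$, and the second to $U$.

The projection $W\to U$ has a constant section near each point of $U$. Its fibres are convex, so a partition of unity gives a global continuous section. Then $W$ deformation retracts onto this section along line segments. ∎

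Write $U\approx W$ if $U$ and $W$ are connected by a chain of rational equivalences and open extensions. This implies both stable equivalence and homotopy equivalence.

## 2. One arithmetic operation suffices

Put
$$y\circ w=y(1+w).$$

**Lemma 2.** *From a defining system of $V$ one can compute, in polynomial time, a system of equations of the form $x=y\circ w$, each in three distinct variables, whose set $S$ of positive solutions satisfies $S\approx V$. The numbers of variables and equations are linear in the input length.*

*Proof.* **Step 1.** Write each coordinate of $V$ as a difference of two variables greater than 1. This is an open extension followed by a linear change of coordinates. Replace each inequality $g>0$ by $g+1=s$, with a new variable $s>1$. In each equation, move the negative terms across and add 1 to both sides.

Now all variables range over $(1,\infty)$. Each equation reads $F=G$, where $F$ and $G$ are computed from the variables and the constant 1 by additions and multiplications. Repeated doubling and squaring keep the number of operations linear. We omit multiplications by 1, so the result of every operation exceeds 1.

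**Step 2.** From now on, variables range over $(0,\infty)$. The equations
$$e'=e\circ e,\qquad e''=e\circ e',\qquad e'''=e\circ e'',\qquad e'''=e'\circ e$$
reduce to $e+e^2+e^3+e^4=e(1+e)^2$, that is, to $e=1$. We use $e$ for the constant 1.

Introduce a variable for the result of each operation in Step 1. For every variable $A$ that is such a result or a variable of Step 1, add a new variable $A^-$ and the equation $A=e\circ A^-$. This says that $A^-=A-1$, and it enforces $A>1$. Now translate as follows, with $H$ a new variable each time:

| Relation | Translation |
|---|---|
| $C=AB$ | $C=B\circ A^-$ |
| $C=A+B$, where $A$ is not the constant 1 | $B=H\circ A^-,\quad C=A\circ H$ |
| $C=1+1$ | $C=e\circ e$ |
| $F=G$ | $H=F\circ e,\quad H=G\circ e$ |

Each new variable is forced to equal a rational function of the old ones, and this function is positive on the old solution set. So Step 2 is a rational equivalence.

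**Step 3.** Add one free variable $t>0$. Replace each occurrence of a variable $x$ in the equations of Step 2 by a new variable $\tilde x$. Add the equations $H=x\circ t$ and $H=\tilde x\circ t$, with $H$ new. They force $\tilde x=x$.

Every equation now has three distinct variables. Up to rational equivalence, this step multiplies the solution set by $\mathbb R_{>0}$. ∎

## 3. The list of facets

Let the system of Lemma 2 have $M$ equations and $N$ variables, and put $m=5M$ and $n=5N$. A *node* is a pair $(i,j)$ with *row* $0\le i\le m$ and *column* $0\le j\le n$. Two nodes are *adjacent* if they are at distance 1.

Indices divisible by 5 are *guards*. A *guard node* is a node whose row or column is a guard. The guards divide the other indices into *blocks* of four. Assign the row blocks to the equations and the column blocks to the variables.

Each of the $3M$ occurrences $c$ of a variable in an equation thus has a $4\times4$ *box* of nodes. Distinct occurrences have disjoint boxes, separated by guard nodes.

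Give the columns of the box of $c$ the *levels* $\beta=(1,1,0,-1)$. Give its rows the levels
$$\alpha=(1,1,0,-1),\qquad(0,1,0,-1),\qquad\text{or}\qquad(-1,0,1,1),$$
according as $c$ is the $x$, the $y$ or the $w$ of its equation $x=y\circ w$. Define
$$\sigma_c(i,j)=\begin{cases}\operatorname{sign}(\alpha(i)+\beta(j))&\text{in the box of }c,\\-1&\text{elsewhere.}\end{cases}$$
Inside the box, the three patterns are
$$
\begin{pmatrix}+&+&+&0\\+&+&+&0\\+&+&0&-\\0&0&-&-\end{pmatrix},\qquad
\begin{pmatrix}+&+&0&-\\+&+&+&0\\+&+&0&-\\0&0&-&-\end{pmatrix},\qquad
\begin{pmatrix}0&0&-&-\\+&+&0&-\\+&+&+&0\\+&+&+&0\end{pmatrix}.
$$

The vertex labels are the elements of
$$P=\{o,p_0,\dots,p_{m+1}\},\qquad Q=\{o,q_0,\dots,q_{n+1}\},$$
together with one label $z_c$ for each occurrence $c$. For a node $g=(i,j)$, put
$$T_g=\{p_i,p_{i+1},q_j,q_{j+1}\}.$$
The facets are to be the following sets:

- **(F1)** $P\cup\{q_0\}$, $P\cup\{q_{n+1}\}$, $Q\cup\{p_0\}$ and $Q\cup\{p_{m+1}\}$.
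- **(F2)** $T_g\cup\{z_c:\sigma_c(g)=0\}$, for each node $g$ at which no $\sigma_c$ is positive.
- **(F3)** $(T_g\cap T_h)\cup\{z_c\}$, whenever $g,h$ are adjacent and $\sigma_c(g)>0>\sigma_c(h)$.

Let $\mathcal L$ be the lattice of all intersections of listed sets, with the set of all labels on top. There are $O(mn)$ listed sets, and all but four have at most five elements. So $\mathcal L$ is computable in polynomial time.

No listed set contains another, and every single label is an intersection of listed sets. For labels in $P\cup Q$, use (F1) and the sets $T_{(i,0)}$ and $T_{(0,j)}$. For $z_c$, use two zeros of $\sigma_c$ whose rows and columns both differ by at least 2.

Hence a 4-polytope has face lattice $\mathcal L$ exactly when its vertices can be labelled so that its facets are (F1)–(F3). We call such a labelled polytope a *realization*.

## 4. Realizations are described by the signs

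For a polytope $X$ containing $0$, the polar is
$$X^*=\{v:\langle v,x\rangle\le1\text{ for all }x\in X\}.$$
If $X$ is full-dimensional, its facets not containing $0$ correspond to the vertices of $X^*$. The vertex $v$ gives the facet on the hyperplane $\langle v,\cdot\rangle=1$.

### Coordinates for polygons

A *corner polygon* is a convex polygon in $\mathbb R^2$ with vertices $0,p_0,\dots,p_{m+1}$ in cyclic order, where $p_0$ is on the positive first axis and $p_{m+1}$ is on the positive second axis. Define $a_0,\dots,a_m$ by
$$\langle a_i,p_i\rangle=\langle a_i,p_{i+1}\rangle=1.$$
The polar is an unbounded polygon whose recession cone is the negative quadrant. Its boundary consists of the path $a_0,\dots,a_m$ and a ray at each end. We call $u_i=a_i-a_{i-1}$, for $1\le i\le m$, the *steps*.

**Lemma 3.** *The formulas*
$$u_i=\ell_i\,(-s_i,\,1-s_i),\qquad d_i=(1-s_i,\,s_i),\qquad \rho_i=\langle a_i,d_i\rangle,\qquad p_i=d_i/\rho_i,\tag{1}$$
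*with $a_{m+1}:=a_m$, give a rational equivalence between corner polygons and the data*
$$0=s_0<s_1<\dots<s_{m+1}=1,\qquad \ell_1,\dots,\ell_m>0,\qquad a_0\in\mathbb R^2$$
*for which $\rho_0,\dots,\rho_{m+1}>0$.*

*Proof.* Given such data, we have
$$\langle u_i,d_k\rangle=\ell_i(s_k-s_i).$$
So, for fixed $k$, the maximum of $\langle a_i,d_k\rangle$ over $0\le i\le m$ is attained exactly when $i\in\{k-1,k\}$, and it equals $\rho_k$. Thus $\langle a_i,p_k\rangle\le1$, with equality exactly when $k\in\{i,i+1\}$. The points therefore form a corner polygon.

Conversely, a corner polygon determines the $a_i$ rationally. Through $p_i=d_i/\rho_i$ it also determines, rationally, increasing $s_i$ and positive $\rho_i$. The step $u_i$ is orthogonal to $p_i$, so it has the form (1). Finally, $\ell_i>0$ because $\langle u_i,p_{i+1}\rangle>0$. ∎

We call the $\ell_i$ *lengths*. If $f=(f_1,f_2)$ has positive coordinates, then
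$$\langle u_i,f\rangle/\ell_i=(1-s_i)f_2-s_if_1$$
is strictly decreasing in $i$. Consequently the sequence $\langle a_i,f\rangle$ is *unimodal*: the indices at which it is at least a given number form an interval.

### Realizations

In any realization, $o$ lies in exactly the four facets (F1), so the cone at $o$ is simplicial. Intersecting these facets three at a time shows that the neighbours of $o$ are $p_0,p_{m+1},q_0,q_{n+1}$. Together with $o$ they form a basis. Let $\mathcal R$ be the realization space for this basis.

Let $\widetilde{\mathcal R}$ be the space of realizations in which $o=0$ and the four neighbours lie, in this order, anywhere on the four positive coordinate axes. Scaling the axes gives a rational equivalence between $\widetilde{\mathcal R}$ and $\mathcal R\times\mathbb R_{>0}^4$. So $\widetilde{\mathcal R}\approx\mathcal R$.

Every member of $\widetilde{\mathcal R}$ has the following form:

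> **(C)** $P$ is a corner polygon in $\mathbb R^2\times0$, $Q$ is a corner polygon in $0\times\mathbb R^2$, and every $z_c$ has positive coordinates.

Indeed, the cone at $o$ is the nonnegative orthant. The sets $P$ and $Q$ are intersections of two facets (F1), so they are 2-faces in the stated planes. Their intersections with the facets $T_{(i,0)}$ and $T_{(0,j)}$ give the cyclic orders. The points $z_c$ lie in no facet (F1).

For a configuration satisfying (C), let $A$ and $B$ be the planar polars of the two polygons, with vertices $a_i$ and $b_j$. For $g=(i,j)$, put $v_g=(a_i,b_j)$. The four points of $T_g$ span the hyperplane $\langle v_g,\cdot\rangle=1$.

**Lemma 4.** *A configuration satisfying* (C) *belongs to $\widetilde{\mathcal R}$ if and only if*
$$\operatorname{sign}(\langle v_g,z_c\rangle-1)=\sigma_c(g)\qquad\text{for all }g\text{ and }c.\tag{2}$$

*Proof.* **Only if.** Let $g$ be a node at which no $\sigma_c$ is positive. Its facet (F2) lies on $\langle v_g,\cdot\rangle=1$, and all remaining vertices are strictly on the same side as $o$. So (2) holds at $g$ for all $c$. This covers all guard nodes, and all nodes in the box of $c$ with $\sigma_c\le0$.

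Fix $c$ and write $z_c=(f,f')$. Row $i$ contains a node $g$ with $\langle v_g,z_c\rangle\ge1$ exactly when
$$\langle a_i,f\rangle\ge1-\max_j\langle b_j,f'\rangle.$$
By unimodality, these rows form an interval. The interval contains no guard, and it meets the row block of $c$ because $\sigma_c$ has a zero. So it lies within that block. The same argument applies to columns. Hence (2) holds outside the box of $c$.

It remains to treat a node $g$ with $\sigma_c(g)>0$. We have just shown that $\langle v_g,z_{c'}\rangle<1$ for all $c'\ne c$. If also $\langle v_g,z_c\rangle\le1$, then $T_g$ would lie in a facet. But no listed set contains $T_g$.

**If.** Let $X$ be the convex hull of the configuration. The two polygons are faces of $X$, so their vertices are vertices of $X$. If $\sigma_c(g)>0$, then $z_c$ is the only labelled point with $\langle v_g,\cdot\rangle>1$, so $z_c$ is a vertex too. The cone at $o$ is the orthant, so the facets through $o$ are (F1).

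The other facets correspond to the vertices of
$$X^*=\{v\in A\times B:\ \langle v,z_c\rangle\le1\text{ for all }c\}.$$
The vertices of $A\times B$ are the $v_g$. Its bounded edges are the segments $[v_g,v_h]$ for adjacent $g,h$. Its unbounded edges start at guard nodes, and every $\langle\cdot,z_c\rangle$ decreases along them, so they are not cut.

The cap
$$K_c=\{v\in A\times B:\langle v,z_c\rangle\ge1\}$$
is bounded, since $z_c$ has positive coordinates. Each of its vertices is either a point $v_g$ with $\sigma_c(g)\ge0$, or a point on an edge $[v_g,v_h]$ with $\sigma_c(g)>0>\sigma_c(h)$. All nodes involved are guard nodes or lie in the box of $c$. For $c'\ne c$, we therefore have $\langle\cdot,z_{c'}\rangle<1$ at all vertices of $K_c$, and hence on $K_c$. So the caps are pairwise disjoint.

Thus at most one of the cutting inequalities is tight at any point of $X^*$, and every vertex of $X^*$ lies on a vertex or an edge of $A\times B$. The vertices of $X^*$ are therefore exactly:

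- the points $v_g$ that are not cut off;
- the points where a hyperplane $\langle\cdot,z_c\rangle=1$ crosses an edge $[v_g,v_h]$ with $\sigma_c(g)>0>\sigma_c(h)$.

Their tight inequalities are indexed by the sets (F2) and (F3), respectively. ∎

## 5. Each box copies one number

Consider a block of either polygon. Shift indices so that its four polar vertices are $a_1,\dots,a_4$, with guards $a_0$ and $a_5$. Call the steps $u_2,u_3,u_4$ and their lengths *inner*. Call the steps $u_1,u_5$ and their lengths *outer*.

By (1), the inner steps span the plane and satisfy
$$u_3=\lambda u_2+\mu u_4,\qquad
\lambda=\frac{\ell_3}{\ell_2}\cdot\frac{s_4-s_3}{s_4-s_2},\qquad
\mu=\frac{\ell_3}{\ell_4}\cdot\frac{s_3-s_2}{s_4-s_2}.\tag{3}$$
Call $(\lambda,\mu)$ the *shape* of the block. Replacing the positive coordinates $(\ell_2,\ell_4)$ by the positive coordinates $(\lambda,\mu)$ is a rational equivalence.

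The *value* of a variable is defined as $1/\mu'$, where $(\lambda',\mu')$ is the shape of its column block.

**Lemma 5.** *Let $c$ be an occurrence. Let $\xi$ be the value of its variable, and $(\lambda,\mu)$ the shape of its row block. There is a pair $(\zeta,\kappa)\in\mathbb R^4\times\mathbb R$ with*
$$\operatorname{sign}(\langle v_g,\zeta\rangle-\kappa)=\sigma_c(g)\quad\text{for all }g\text{ in the box of }c\tag{4}$$
*if and only if*
$$\xi=\mu,\qquad \xi=\frac{\mu}{1+\lambda},\qquad\text{or}\qquad \xi=\lambda,\tag{5}$$
*according as $c$ is the $x$, the $y$ or the $w$ of its equation. In that case:*

1. *The pair is unique up to a positive factor. It has a normalization $(\zeta_c,\kappa_c)$ in which $\zeta_c$ is a rational function of the inner steps. Here $\kappa_c=\langle v_{g_c},\zeta_c\rangle$, where $g_c$ is any fixed zero of $\sigma_c$.*
2. *The vector $\zeta_c=(f,f')$ has positive coordinates. The functional $f$ is positive on all steps preceding the inner steps of the row block, and negative on all steps following them. The same holds for $f'$ and the column block.*

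*Proof.* Write $\zeta=(f,f')$. All three levels occur among both the rows and the columns. So the zeros in (4) say exactly that there are numbers $F_{-1},F_0,F_1$ with
$$\langle a_i,f\rangle=F_{\alpha(i)},\qquad \langle b_j,f'\rangle=\kappa-F_{-\beta(j)}$$
throughout the box. Then $\langle v_{(i,j)},\zeta\rangle-\kappa=F_{\alpha(i)}-F_{-\beta(j)}$, and the remaining signs say exactly that $F_{-1}<F_0<F_1$.

Scale so that $F_0-F_{-1}=1$, and put $\eta=F_1-F_0>0$. With this scaling, (4) is equivalent to $\kappa=\langle v_{g_c},\zeta\rangle$ together with the following values on the inner steps:

| Functional | Levels | Values on $u_2,u_3,u_4$ | Condition imposed by (3) |
|---|---|---|---|
| $f'$ | $1,1,0,-1$ | $0,\ -1,\ -\eta$ | $1=\mu'\eta$ |
| $f$, case $x$ | $1,1,0,-1$ | $0,\ -\eta,\ -1$ | $\eta=\mu$ |
| $f$, case $y$ | $0,1,0,-1$ | $\eta,\ -\eta,\ -1$ | $\eta(1+\lambda)=\mu$ |
| $f$, case $w$ | $-1,0,1,1$ | $1,\ \eta,\ 0$ | $\eta=\lambda$ |

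A functional with prescribed values on $u_2,u_3,u_4$ exists exactly when those values satisfy the relation (3). It is then unique, and it is given by Cramer's rule in the basis $u_2,u_4$. The first line of the table says that $\eta=\xi$. This proves (5) and part 1.

In each line of the table, the value on $u_2$ is nonnegative, the value on $u_4$ is nonpositive, and they are not both zero. So the affine function
$$s\mapsto\langle(-s,1-s),f\rangle$$
is strictly decreasing and has its zero in $[s_2,s_4]\subset(0,1)$. This gives the signs on the other steps. Evaluating at $s=0$ and $s=1$ gives $f_2>0$ and $f_1>0$. The same argument applies to $f'$. ∎

## 6. Proof of the theorem

Let $D$ be the set of all choices of increasing parameters $s_i$ and positive inner lengths, for both polygons, that satisfy (5) for every occurrence.

**Claim 1: $D\approx S$.** Use the shapes of the blocks as coordinates, as in (3). For an equation $x=y\circ w$ whose block has shape $(\lambda,\mu)$, the three conditions (5) are equivalent to
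$$\mu=x,\qquad\lambda=w,\qquad x=y(1+w).$$
So the conditions say that the values of the variables form a point of $S$, and that this point determines the shapes of the row blocks.

The remaining coordinates are the $s_i$, the middle length of each block, and the number $\lambda'$ of each column block. They range freely over a fixed nonempty open rational polyhedron $\Omega$. Hence $D$ is rationally equivalent to $S\times\Omega$, which is an open extension of $S$.

**Claim 2: $\widetilde{\mathcal R}\approx D$.** By Lemmas 3, 4 and 5, a member of $\widetilde{\mathcal R}$ is the same thing as a point of $D$ together with a choice of the outer lengths and of the two initial vertices $a_0,b_0$, subject to these conditions:

- **(a)** All outer lengths are positive.
- **(b)** $\langle v_g-v_{g_c},\zeta_c\rangle<0$ for every $c$ and every node $g$ outside the box of $c$.
- **(c)** All $\rho_i$, for both polygons, and all $\kappa_c$ are positive.

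Indeed, in a realization $(z_c,1)$ must be a positive multiple of $(\zeta_c,\kappa_c)$. So $\kappa_c>0$ and $z_c=\zeta_c/\kappa_c$, and (b) is the part of (2) outside the boxes. Conversely, such data give two corner polygons and points $z_c=\zeta_c/\kappa_c$ satisfying (C) and (2). The correspondence is rational in both directions.

Fix a point of $D$. The vectors $\zeta_c$ and $d_i$ are then fixed, and each $v_g$ is an affine function of the outer lengths and of $a_0,b_0$. So (a)–(c) are strict affine inequalities in these unknowns, with coefficients rational on $D$. It remains to show that they have a solution.

Set all outer lengths equal to $t>0$. In (b), expand $v_g-v_{g_c}$ as a signed sum of steps, walking from $g_c$ to $g$. At least one outer step appears, because $g$ is outside the box. Every outer step that appears is traversed away from the corresponding block of $c$. By Lemma 5(2), it contributes a negative multiple of $t$. The inner steps contribute a constant. Thus (a) and (b) hold for large $t$, whatever $a_0$ and $b_0$ are.

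Fix such a $t$ and put $a_0=b_0=(t',t')$. The vectors $d_i$ and $\zeta_c$ have positive coordinate sums, so all $\rho_i$ and $\kappa_c$ tend to $+\infty$ with $t'$. Thus (c) holds for large $t'$.

So $\widetilde{\mathcal R}$ is rationally equivalent to an open extension of $D$, which proves Claim 2.

Combining the two claims with Lemma 2 gives
$$\mathcal R\approx\widetilde{\mathcal R}\approx D\approx S\approx V.$$
In particular, $\mathcal L$ has a realization exactly when $V\neq\emptyset$. By Lemma 1, $\mathcal R$ is stably equivalent and homotopy equivalent to $V$. Sections 2 and 3 compute $\mathcal L$ in polynomial time, and it has $8M+5N+5$ vertices. ∎
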